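\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\def\ex{\mathrm{ex}}

\begin{document}
\title{A short proof of the Ma--Yang bound for the triangle plus the four-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex(n,\{C_3,C_4\})$ be the largest size of an $n$-vertex graph of girth at least five, and let $z(n,C_4)$ be the largest size of a bipartite such graph.
Ma and Yang proved that the first number exceeds the second by at least $cn^{5/4}$ for every $n\geq 7$, where $c>0$ is an absolute constant.
We give a short, self-contained proof.
It uses no upper bound on $z(n,C_4)$, no information on the distribution of primes, and no examination of small cases.
\end{abstract}

\section{Introduction}
The {\it extremal number} $\ex(n,\mathcal{F})$ of a family $\mathcal{F}$ of graphs is the largest number of edges in an $n$-vertex graph that is {\it $\mathcal{F}$-free}, that is, has no subgraph in $\mathcal{F}$.
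This note concerns the family $\{C_3,C_4\}$, whose study goes back to Erd\H{o}s \cite{E38}.

The natural point of comparison is the {\it Zarankiewicz number} $z(n,C_4)$, the largest number of edges in a bipartite $C_4$-free graph on $n$ vertices.
One has
\begin{equation}\label{equ:basic}
\ex(n,\{C_3,C_4\})\geq z(n,C_4)=(1+o(1))\left(\frac n2\right)^{3/2},
\end{equation}
where the inequality is trivial and the asymptotic formula is classical (see \cite{KSV}).
Erd\H{o}s \cite{E38,E75} conjectured that the ratio of the two numbers tends to $1$, whereas Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} conjectured that its lower limit exceeds $1$.
A construction of Parsons \cite{P76} shows that their difference is $\Omega(n)$ for infinitely many $n$, and Chung and Graham recorded the following question.

\begin{prob}[Chung--Graham \cite{CG}]\label{prob}
Does $\ex(n,\{C_3,C_4\})$ differ from $(n/2)^{3/2}$ by only $O(n)$?
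\end{prob}

Ma and Yang answered it with the theorem that we reprove here.

\begin{thm}[Ma--Yang \cite{MY}]\label{thm:main}
For some absolute constant $c>0$ and all integers $n\geq 7$,
$$\ex(n,\{C_3,C_4\})\geq z(n,C_4)+c\,n^{5/4}.$$
\end{thm}

\begin{corollary}[Ma--Yang \cite{MY}]\label{coro}
If $q$ is a prime power and $n=2(q^2+q+1)$, then $\ex(n,\{C_3,C_4\})\geq (n/2)^{3/2}+c\,n^{5/4}$.
Hence the answer to Problem~\ref{prob} is no.
\end{corollary}

The proof in \cite{MY} has two parts.
The first gains a single edge for every $n\geq 7$.
It reduces to $n\leq 14$, and then goes through these orders using the extremal numbers and graphs determined by Garnick, Kwong and Lazebnik \cite{GKL}.
The second part treats large $n$ by replacing stars of an extremal bipartite graph with graphs of girth at least five.
Most of its length is spent on finding the stars.
A lower bound on $z(n,C_4)$ with the sharp leading constant, which depends on the distribution of primes, is combined with an upper bound from \cite{KSV} to show that the bipartition is almost balanced.
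Two counts of paths of length two then give a vertex of nearly average degree with an almost full second neighborhood.

Very recently, Nagy \cite{N} proved the conjecture of \cite{AKSV}, obtaining a ratio above $1.00078$ for all large $n$.
(He also reports an announcement by Howe, Huffman, Kohlmeyer and Kruer of a smaller constant-factor gain along a sparse sequence of orders.)
For large $n$ this is much stronger than Theorem~\ref{thm:main}, so it can replace the second part above, though not the first.
Its proof modifies the incidence graph of an affine plane according to $35$ multiplicative cosets, and uses the prime number theorem for arithmetic progressions and the asymptotically sharp upper bound on $z(n,C_4)$.

Our proof keeps the division into two parts, but needs none of these inputs.
To gain one edge, we add a vertex of degree two and contract an edge.
This treats all $n\geq 7$ at once, and the threshold comes from the inequality $6/n<1$.
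To gain $\Omega(n^{5/4})$ edges, we use the star replacement of Ma and Yang, but find the stars through the standard fact that a graph with many edges has a subgraph of large minimum degree.
Any vertex of this subgraph will do, and the stars can be taken of equal size.
Thus the structural analysis of the extremal graph disappears, and the gain is given by an exact formula.

We stress that the replacement operation is taken from \cite{MY}.
A related operation, called amalgamation, is used to construct small regular graphs of girth five (see \cite{AABL}).
The gain of one edge also follows from the result of Garnick and Nieuwejaar \cite{GN} that extremal $\{C_3,C_4\}$-free graphs on at least seven vertices have girth exactly five, and local modifications are a familiar tool for such statements (see \cite{LW}).
No result from these papers is assumed below.

Section~2 contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{coro}.
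Section~3, which is not needed for them, comments on the constant $c$.

\section{The proofs of Theorem~\ref{thm:main} and Corollary~\ref{coro}}

From now on we write $f(n)=\ex(n,\{C_3,C_4\})$ and $z(n)=z(n,C_4)$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $n\geq 7$, and let $G$ be a bipartite $C_4$-free graph with $n$ vertices, $z(n)$ edges and parts $X,Y$.
Two distinct vertices of $G$ have at most one common neighbor.
A hexagon with $n-6$ pendant edges shows that $e(G)\geq n$.

We first prove that
\begin{equation}\label{equ:one}
f(n)\geq z(n)+1.
\end{equation}
Let $x$ be a vertex of minimum degree $\delta$, say $x\in X$.
Some $y\in Y$ is not adjacent to $x$.
Otherwise $\delta=|Y|$, so $G$ is complete bipartite, and a complete bipartite graph without $C_4$ has fewer than $n$ edges.
Form $G'$ by adding a new vertex adjacent to $x$ and $y$.
Every $x$--$y$ path in $G$ has odd length at least three.
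So $G'$ is $\{C_3,C_4\}$-free, and each of its $5$-cycles consists of the two new edges and a path $xaby$ in $G$.
Such a path is determined by $a\in N_G(x)$, because $b$ is a common neighbor of $a$ and $y$.
The number of edges of $G$ lying on $5$-cycles of $G'$ is therefore at most
$$3\delta\leq \frac{6}{n}\,e(G)<e(G).$$
Hence some edge of $G'$ lies on no $5$-cycle.
Contract it.
As $G'$ has no triangle, the resulting graph has $n$ vertices and $e(G)+1$ edges.
A cycle of length at most four in it would come from a cycle of length at most four in $G'$, or from a $5$-cycle through the contracted edge.
Neither exists, and \eqref{equ:one} follows.

Next we prove that
\begin{equation}\label{equ:many}
f(n)\geq z(n)+k\,\bigl(f(k)-k\bigr),\qquad\mbox{where } k=\lfloor z(n)/n\rfloor\geq 1.
\end{equation}
Repeatedly deleting a vertex of current degree at most $k$ cannot exhaust $G$, since $e(G)>k(n-1)$.
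So $G$ has a nonempty subgraph of minimum degree at least $k+1$.
In this subgraph take any vertex $u\in X$, then $k$ neighbors $v_1,\dots,v_k$ of $u$, and then for each $i$ a set $A_i\subseteq X\setminus\{u\}$ of $k$ neighbors of $v_i$.
The sets $A_i$ are disjoint, as $u$ is the only common neighbor of any two of the $v_i$.
Now return to $G$.
For each $i$, delete the $k$ edges between $v_i$ and $A_i$, and place on $A_i$ a $\{C_3,C_4\}$-free graph with $f(k)$ edges.
The resulting graph $H$ has $z(n)+k(f(k)-k)$ edges.

Suppose that $C$ is a cycle of length three or four in $H$.
Since $Y$ is independent, $C$ has at most two vertices in $Y$.
If it has two, then it is a $4$-cycle of $G$, and if it has none, then it lies inside one $A_i$.
Both are impossible.
So $C$ has exactly one vertex $w\in Y$, and the path $C-w$ lies inside one $A_i$.
The two ends of this path are adjacent in $G$ to both $w$ and $v_i$, which forces $w=v_i$.
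But $H$ has no edge between $v_i$ and $A_i$.
This contradiction proves \eqref{equ:many}.

To finish, we only need the crude bound
\begin{equation}\label{equ:crude}
f(m)\geq z(m)\geq (m/8)^{3/2}\qquad\mbox{for all } m\geq 8.
\end{equation}
It comes from the usual construction: if $q$ is the power of two with $2q^2\leq m<8q^2$, then the incidence graph of the $q^2$ points and the $q^2$ non-vertical lines of $\mathbb{F}_q^2$ is $C_4$-free and has $q^3$ edges.
Applying \eqref{equ:crude} with $m=n$ and then with $m=k$, we get $k=\Omega(n^{1/2})$ and $f(k)-k=\Omega(k^{3/2})$ as $n\to\infty$.
So by \eqref{equ:many} there are constants $c_0>0$ and $n_0\geq 7$ such that $f(n)-z(n)\geq c_0n^{5/4}$ for all $n\geq n_0$.
By \eqref{equ:one}, the theorem holds for all $n\geq 7$ with $c=\min\{c_0,n_0^{-5/4}\}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{coro}]
As in \cite{MY}, the incidence graph of a projective plane of order $q$ gives
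$z(n)\geq (q+1)(q^2+q+1)\geq (n/2)^{3/2}$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{A remark}
Theorem~\ref{thm:main} does not specify $c$, but the calculation in \cite{MY} gives a gain of $(2^{-11/4}-o(1))n^{5/4}$ as $n\to\infty$.
If one allows the asymptotic formula in \eqref{equ:basic}, then this constant too can be reached without any structural information on $G$.

The replacement in Section~2 did not require the sets $A_i$ to have equal sizes.
So for any vertex $u$, in either part, we may apply it to all neighbors $v$ of $u$ and the sets $N(v)\setminus\{u\}$.
The number of edges changes by $\sum_{v\in N(u)}g(d(v))$, where $g(d)=f(d-1)-(d-1)$ for $d\geq 1$ and $f(0)=g(0)=0$.
Fix $0<\alpha<2^{-3/2}$.
By \eqref{equ:basic} there is a constant $K$ such that $d\,g(d)\geq \alpha d^{5/2}-K$ for all integers $d\geq 0$.
Averaging over $u$ and using convexity, we obtain
$$f(n)-z(n)\geq \frac1n\sum_{v\in V(G)}d(v)\,g(d(v))\geq \alpha\left(\frac{2z(n)}{n}\right)^{5/2}-K=(\alpha+o(1))\left(\frac n2\right)^{5/4}.$$
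Letting $\alpha$ tend to $2^{-3/2}$ gives the stated gain.

\end{document}
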